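\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\lcm}{{\rm lcm}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Distinct multiples in almost all intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(n,m)$ be the least $L$ such that $(m,m+L]$ contains distinct integers
$b_1,\dots,b_n$ with $j\mid b_j$ for each $j$. In 1980, Erd\H os and Pomerance
placed the mean of $f(n,m)$ over $m$ between $n(\log n)^{0.086}$ and
$n\exp(O(\log n/\log\log n))$. We show that both the mean and the typical value are
$n\log n\,(\log\log n)^{O(1)}$. We also find the order of magnitude for the
worst interval when only smooth numbers are to be matched, and we count the
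matchings in a typical interval.
\end{abstract}

\maketitle

\section{Introduction}

Permutations of $[n]=\{1,2,\dots,n\}$ obeying an arithmetic condition are perfect
matchings in an arithmetically defined graph, and several such families have now been
counted. Pomerance \cite{P} showed that the number of permutations $\sigma$ in which
one of $j,\sigma(j)$ always divides the other grows geometrically, and McNew \cite{M}
proved that the growth rate exists. Sah and Sawhney \cite{SS} found the
corresponding constant for coprime permutations.

In the divisibility problem the identity is always available. Once the values are
required to lie in some other interval, the first question is whether there is any
matching at all. Following Erd\H os and Pomerance \cite{EP}, let $f(n,m)$ be the
least $L$ such that $(m,m+L]$ contains distinct integers $b_1,\dots,b_n$ with
$j\mid b_j$ for each $j\in[n]$. This is a periodic function of $m$, with period
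dividing $\lcm[1,2,\dots,n]$. Let $F(n)$ be its maximum and $\bar f(n)$ its mean.

It was shown in \cite{EP} that $F(n)\ll n^{3/2}$, and it was conjectured there that
$F(n)=n^{1+o(1)}$. The maximum has had much recent attention. Van Doorn \cite{D}
proved $F(n)\gg n\log n/\log\log n$, and Kominers \cite{K} improved this to
$F(n)\gg n\log n$, asking if this is the true order. It is not: Chen and Korsky
\cite{CK} showed that
\[
n\exp(c\log n/\log\log n)\le F(n)\le n^{4/3+o(1)}
\]
for some $c>0$. For the mean, Theorems 5 and 6 of \cite{EP} give, for large $n$,
\[
n(\log n)^{0.086}<\bar f(n)\le n\exp\big(O(\log n/\log\log n)\big),
\]
and we know of no later improvement to either bound.

In this paper we determine the mean up to a power of $\log\log n$. We prove that
\begin{equation}\label{eq:main}
\frac{n\log n}{\log\log n}\ll \bar f(n)\ll n\log n\,(\log\log n)^{22},
\end{equation}
and that $f(n,m)$ itself satisfies these bounds for all but a proportion $o(1)$ of the
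integers $m$. So the scale $n\log n$ suggested in \cite{K}, though false for the worst
interval, is essentially right for almost every interval. We also show that the
$y$-smooth numbers up to $x$ have distinct multiples in \emph{every} interval of length
$Cxy$, which is best possible for small $y$, apart from the constant $C$. Finally we
count the matchings in a typical interval of length $Kn$. There are none if $K$ is a
little below $\log n$, and there are $((e+o(1))K)^n$ if $K$ is a little above it.
We do not settle the conjecture on $F(n)$, nor do we find the correct power of
$\log\log n$ in \eqref{eq:main}.

Some conventions follow. The letters $p,q$ denote primes, $v_q$ is the $q$-adic
valuation, $\Omega$ counts prime factors with multiplicity, and $\pi(y)$ counts the
primes up to $y$. An integer is $y$-smooth if it has no prime factor above $y$.
Implied constants are absolute, and $c$ is a positive absolute constant that may change
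from one occurrence to the next.

A \emph{matching} of a set $A$ into an interval is a
choice of distinct multiples of the members of $A$ from that interval. By Hall's
theorem \cite{H}, there is a matching if the pairs $(a,b)$ with $a\mid b$ can be given
nonnegative weights so that each $a$ has total weight at least $1$ and each $b$ has
total weight at most $1$.

By periodicity, the proportion of integers $m$ for which $f(n,m)$ lies in a given range
is the probability of this event when $m$ is chosen from
$\hat\Z=\prod_q\Z_q$ according to Haar measure. The components $m_q\in\Z_q$ are then
independent and uniform. Here $(m,m+L]$ means $\{m+1,\dots,m+\lfloor L\rfloor\}$,
and we ignore the null set on which one of the valuations below is infinite. We write
\[
b_{(u,v]}=\prod_{u<q\le v}q^{v_q(b)}.
\]

\section{An upper bound for $f(n,m)$}

\begin{theorem}\label{thm:upper}
Let $n$ be large and $K\ge10\log n\,(\log\log n)^{22}$. The proportion of integers $m$
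with $f(n,m)>Kn$ is at most $\exp(-cK/(\log K)^{21})$.
\end{theorem}

Here is the idea. Suppose we are matching the integers in $(x/2,x]$. If a multiple
of $a$ has a cofactor free of primes up to $x$, then no other integer in $(x/2,x]$
divides it. Once the interval is somewhat longer than $x\log x$, most $a$ have such
a multiple. The others have to compete, and they meet two sorts of competitor.
Those that differ from $a$ only in small primes are few, by a lemma valid in every
interval. The rest contain a large random prime. This prime makes them
behave almost independently, and so they have usually been served already.

We begin with the small primes. The device in the following proof is due to
Erd\H os \cite{E}.

\begin{lemma}\label{lem:small}
Let $y\ge2$, let $k$ be a positive integer, and let $w\in\hat\Z$. There is a set
$J\subset[k]$ with $\#J\ge k-\pi(y)$ and
\[
\sum_{j\in J}\log\,(w+j)_{(1,y]}\le k\sum_{q\le y}\frac{\log q}{q-1}.
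\]
\end{lemma}

\begin{proof}
For each $q\le y$ discard an index $j_q\in[k]$ at which $v_q(w+j)$ is greatest. For
$j\ne j_q$ we have $v_q(w+j)\le v_q(j-j_q)$. The sum of the right side over
$j\ne j_q$ is $v_q((j_q-1)!\,(k-j_q)!)\le k/(q-1)$.
\end{proof}

By Mertens' theorem the sum over $q$ is $\log y-\gamma+o(1)$, with $\gamma$ Euler's
constant, so it is less than $\log y$ when $y$ is large.

Next we need a concentration inequality for a random sieve. Estimates in the same
spirit appear in Banks, Ford, and Tao \cite{BFT}.

\begin{lemma}\label{lem:delete}
Let $X_1,X_2,\dots$ be finitely many independent random subsets of a finite set $J$.
Suppose that always $\#X_i\le B$, where $B>0$, and that each element of $J$ lies in
$X_i$ with probability at most $\rho_i\le1$. Let $\delta=\prod_i(1-\rho_i)$, and let
$S$ be the number of elements of $J$ in no $X_i$. Then
\[
\E\,e^{-S/B}\le\exp(-\delta\,\#J/2B).
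\]
In particular, the probability that $S\le\delta\,\#J/4$ is at most
$\exp(-\delta\,\#J/4B)$.
\end{lemma}

\begin{proof}
Fix $i$ and a subset of $J$ with $s\ge1$ elements, and let $X$ be the number of these
in $X_i$. Then $X\le B':=\min\{B,s\}$ and $\E X\le\rho_is$. For $0<t\le1$, convexity gives
\[
\E\,t^{-X/B}\le1+\rho_i\frac s{B'}\big(t^{-B'/B}-1\big)\le(1-\rho_i+\rho_i/t)^{s/B}.
\]
The last step is Bernoulli's inequality if $s\ge B$, and it is the concavity of
$u^{s/B}$ if $s<B$. Thus $\E\,t^{(s-X)/B}\le t_1^{s/B}$, where
$1-t_1=(1-\rho_i)(1-t)$. This also holds for $s=0$. Applying it to the sets $X_i$
from last to first, starting with $t=1/e$, we get
$\E\,e^{-S/B}\le(1-(1-1/e)\delta)^{\#J/B}$. This gives the first assertion, and the
second follows from Markov's inequality.
\end{proof}

For the rest of this section $y$ is a large integer, $\ell=\log y$, and
\begin{gather*}
k_1=\lfloor y\ell^9\rfloor,\qquad k=\lfloor y\ell^{13}\rfloor,\qquad
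R=\lfloor200\ell\rfloor,\\
T=\exp(201\ell^2),\qquad Z=T^{10},\qquad W=\exp(\ell^8).
\end{gather*}
Also let $V=\prod_{q\le Z}(1-1/q)$, so that $V\asymp\ell^{-2}$.

\begin{lemma}\label{lem:poor}
Let $\beta\in\prod_{q\le Z}\Z_q$ satisfy $\beta_{(1,Z]}\le3y$. Call a prime $p>W$ poor
for $\beta$ if fewer than $kV/10$ of the numbers $\beta+ip$, $i\in[k]$, are free of
prime factors up to $Z$. For $U\ge W$, the interval $(U,2U]$ contains at most
$U\exp(-c\ell^3)$ poor primes.
\end{lemma}

\begin{proof}
Put $s=\beta_{(1,Z]}$ and $h=\lfloor\ell^5\rfloor$. For an integer $u$, let
$\xi_i(u)=1$ if $\gcd(i,s)=1$ and $\beta+iu$ is divisible by no prime $q\le Z$ with
$q\nmid s$. Let $\xi_i(u)=0$ otherwise, and put $S(u)=\sum_{i\le k}\xi_i(u)$.
A prime $p>W$ is poor exactly when $S(p)<kV/10$.

First suppose that $u$ is uniformly distributed modulo $\prod_{q\le Z}q$. A prime
$q\le Z$ with $q\nmid s$ removes at most one residue class of $i$ modulo $q$, and it
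removes any given $i$ with probability at most $1/q$. Fix $u$ modulo the primes up
to $2h$, and let $J$ be the set of $i\in[k]$ that survive these primes and are coprime
to $s$.

The fundamental lemma of the sieve \cite[Theorem 2.5]{HR} says that removing
one class modulo each prime $q\le z$ from $[k]$ leaves
$(1+o(1))k\prod_{q\le z}(1-1/q)$ integers, when $\log k/\log z\to\infty$. We use it
with $z=2h$. The prime factors of $s$ above $2h$ number at most $2\ell$, so they remove
at most $k\ell/h$ further integers. Hence
\[
\#J\ge\frac k2\prod_{q\le2h}\Big(1-\frac1q\Big).
\]
Each remaining prime removes at most $k/2h+1\le k/h$ integers. So Lemma
\ref{lem:delete}, with $B=k/h$, gives
\begin{equation}\label{eq:model}
\E\,(1-S(u)/k)^h\le\E\,e^{-hS(u)/k}\le e^{-hV/4}.
\end{equation}

We now transfer this to the integers $u\in(U,2U]$. The quantity $(1-S(u)/k)^h$ is the
average of $\prod_{t\le h}(1-\xi_{i_t}(u))$ over $(i_1,\dots,i_h)\in[k]^h$. Each such
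product is a signed sum of $2^h$ products of at most $h$ of the $\xi_i$. Each of these
either vanishes identically or is the indicator that $u$ avoids $\nu_q\le h$ given
classes modulo each $q\le Z$.

Bound this indicator above and below by inclusion--exclusion, truncated at orders $v$
and $v-1$, where $v=\lfloor\ell^{11/2}\rfloor$. Since
$\sum_{q\le Z}\nu_q/q\le3h\log\ell$, the expectations of the two truncations differ by
at most $(3h\log\ell)^v/v!\le e^{-v}$. Each truncation involves at most
$(hZ)^v\le W^{1/2}$ residue classes, and the proportion of $(U,2U]$ in any class
differs from its expectation by $O(1/W)$.

It follows that the mean of $(1-S(u)/k)^h$
over $(U,2U]$ differs from the left side of \eqref{eq:model} by
$O(2^h(e^{-v}+W^{-1/2}))$, which is less than $e^{-h}$. So this mean is at most
$2e^{-hV/4}$. If $S(u)<kV/10$, then $(1-S(u)/k)^h\ge e^{-hV/8}$. The proportion of such
$u$ is thus at most $2e^{-hV/8}$, and $hV\asymp\ell^3$.
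\end{proof}

\begin{proposition}\label{prop:dyadic}
Let $x$ be a positive integer with $\log x\le y/\ell^9$, and let $A$ be the set of
integers in $(x/2,x]$. Apart from an event of probability at most $\exp(-cy/\ell^8)$,
there is a matching of $A$ into $I=(m,m+2kx]$.
\end{proposition}

\begin{proof}
Say $a\in A$ is \emph{settled} if $b_{(1,x]}=a$ for some $b\in I$. No other member of
$A$ divides such a $b$, since no member of $A$ divides another. So we give each settled
$a$ such a multiple, and it remains to match the unsettled members of $A$.

For $a\in A$ and $b\in I$ with $a\mid b$, put
\[
s(a,b)=(b/a)_{(1,y]},\qquad r(a,b)=(b/a)_{(W,x]}.
\]
Call $(a,b)$ \emph{admissible} if
\[
s(a,b)\le3y,\qquad (b/a)_{(y,W]}=1,\qquad \Omega(r(a,b))\le R.
\]
In this case
\begin{equation}\label{eq:asr}
b_{(1,\max\{x,W\}]}=a\,s(a,b)\,r(a,b).
\end{equation}
Call an admissible pair $(a,b)$ \emph{good} if every $a'\in A$ with $(a',b)$ admissible
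and $r(a',b)\ne r(a,b)$ is settled.

Fix $b$. The unsettled $a$ for which $(a,b)$ is good all have the same value of
$r(a,b)$. By \eqref{eq:asr} they have different values of $s(a,b)$, so there are at
most $3y$ of them. Thus, if every $a\in A$ lies in at least $3y$ good pairs, we may
give each good pair the weight $1/3y$ and match the unsettled numbers by Hall's
theorem. Since $\#A\le\exp(y/\ell^9)$, it suffices to prove the following:
\emph{a fixed $a\in A$ lies in fewer than $3y$ good pairs with probability at most
$2\exp(-y/32\ell^8)$.}

Condition on $m\bmod a$. The multiples of $a$ in $I$ are $b_j=a(w+j)$ for
$j=1,2,\dots$, where $w$ is uniformly distributed in $\hat\Z$. We reveal $w$ in three
steps.

\medskip
\noindent\emph{Step 1: the primes up to $W$.}
Reveal $w_q$ for $q\le y$, and let $s_j=(w+j)_{(1,y]}$. By Lemma \ref{lem:small}, the
number of $j\le k_1$ with $s_j\le3y$ is at least
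\[
k_1-y-\frac{k_1\ell}{\ell+\log3}\ge\frac{k_1}{2\ell}.
\]
From these indices delete those for which $w+j$ has a prime factor in $(y,W]$. We may
apply Lemma \ref{lem:delete} with $B=2k_1/y$ and $\delta\ge1/2\ell^7$. Apart from an
event of probability at most $\exp(-y/32\ell^8)$, at least $k_1/16\ell^8\ge12y$ indices
survive. Let $J^*$ consist of the first $12y$ of them.

At this point we have revealed $w_q$ for all $q\le Z$, but for $Z<q\le W$ we
reveal only the valuations $v_q(w+j)$, $j\le k_1$. If $x\le W$, then every $r(a',b)$ is
$1$, so $(a,b_j)$ is good for each $j\in J^*$ and we are done. Assume now that $x>W$.

\medskip
\noindent\emph{Step 2: the rivals.}
Let $r_j=r(a,b_j)$. Suppose $j\in J^*$ and $\Omega(r_j)\le R$, so that $(a,b_j)$ is
admissible. By a \emph{rival} of $j$ we mean a member of $A$ of the form
\begin{equation}\label{eq:rival}
a'=\frac{a\,s_j\,d}{s'd'},
\end{equation}
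where
\begin{itemize}
\item $d\mid r_j$ and $d>1$;
\item $s'\le3y$ is a $y$-smooth divisor of $as_j$;
\item $d'$ is a divisor of $a$ with $\Omega(d')\le R$ and all prime factors above $W$.
\end{itemize}
Every rival of $j$ divides $b_j$. The number of choices for $(d,s',d')$ is at most
\begin{equation}\label{eq:T}
2^R\cdot3y\cdot(1+\Omega(a))^R\le3y^{R+1}\le T.
\end{equation}

If $(a',b_j)$ is admissible and $r(a',b_j)\ne r_j$, then $a'$ is a rival of $j$. Indeed,
write \eqref{eq:asr} for both $a$ and $a'$ and cancel $\gcd(r_j,r(a',b_j))$. This gives
\eqref{eq:rival} with $d,d'$ coprime and not both $1$. If $d=1$, then $d'>W$ and
$a'<3yx/W<x/2$, which is false. Consequently,
\begin{equation}\label{eq:good}
\text{if all rivals of $j$ are settled, then $(a,b_j)$ is good.}
\end{equation}

For a rival $a'$ of $j$, we will look for a multiple that settles it among
\[
b_j+ia'=aw+(aj+ia'),\qquad i\in[k].
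\]
These all lie in $I$. Call the integers $aj+ia'$ the \emph{offsets} of $(j,a')$.

Reveal the numbers $r_j$, $j\in J^*$, in increasing order of $j$. We declare each $j$
to be regular or not as we come to it. Let $D$ be the set of offsets of all pairs
$(j',a')$, where $j'<j$ is regular and $a'$ is a rival of $j'$. Let $\mathcal Q$ be the
set of primes $q>Z$ that divide a nonzero difference of two members of $D$. Since
offsets are at most $2kx$, we have
\[
\#D\le12ykT\le T^2,\qquad \#\mathcal Q\le2T^4\log(2kx)\le T^5.
\]
We say $j$ is \emph{regular} if $\Omega(r_j)\le R$ and every rival $a'$ of $j$ has these
properties:
\begin{enumerate}
\item[(i)] at least $kV/10$ of the numbers $b_j/a'+i$, $i\in[k]$, have no prime factor
up to $Z$;
\item[(ii)] no offset of $(j,a')$ lies in $D$;
\item[(iii)] if $q\in\mathcal Q$ and $q\nmid a'$, then no offset of $(j,a')$ is
congruent modulo $q$ to a member of $D$.
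\end{enumerate}

We claim that, given the past, $j$ is irregular with probability at most $1/32$.
The components $w_q$ with $W<q\le x$ are still independent. A prime that divides an
earlier $r_{j'}$ cannot divide $r_j$. For any other $q$ in this range, at most $12y$
classes have been excluded for $w\bmod q$, so $q^t\mid r_j$ with probability at most
$2q^{-t}$. Hence $\E\,\Omega(r_j)\le3\ell$, and $\Omega(r_j)>R$ with probability at
most $3/200$. Also, a given $r$ with $\Omega(r)\le R$ is the value of $r_j$ with
probability at most $2^R/r$.

Suppose a rival \eqref{eq:rival} fails one of (i)--(iii). Take a prime $p\mid d$ and
write
\[
r_j=pr^*,\qquad d=pd^*,\qquad a'=pg,\qquad g=\frac{a\,s_j\,d^*}{s'd'}.
\]
Fix $r^*,d^*,s',d'$. We estimate the sum of $1/p$ over the primes $p\in(W,x]$ that
cause a failure.

Let $\beta$ be $b_j/g$, viewed in $\prod_{q\le Z}\Z_q$. It is already known, it does not
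depend on $p$, and $\beta_{(1,Z]}=s'\le3y$. As $p(b_j/a'+i)=\beta+ip$ in this ring,
(i) fails only if $p$ is poor for $\beta$. By Lemma \ref{lem:poor}, these primes
contribute $O(e^{-c\ell^3}\log x)$.

Condition (ii) fails for at most $k\,\#D$ values
of $p$, and these contribute at most $kT^2/W$.

For (iii), fix $i\in[k]$, a member of
$D$, and $q\in\mathcal Q$ with $q\nmid g$. Since $q>k$, the congruence confines $p$ to
one class modulo $q$. This contributes at most $1/W+(1+\log x)/q\le y/Z$, so the total
for (iii) is at most $kyT^7/Z=kyT^{-3}$. Altogether the sum of $1/p$ is at most
$T^{-2}$.

For each $r^*$ there are at most $T$ choices of $(d^*,s',d')$, as in \eqref{eq:T}. The
sum of $1/r^*$ over $x$-smooth $r^*$ is $O(\log x)$. So the probability that
$\Omega(r_j)\le R$ and some rival fails is
\[
\ll2^R\cdot\log x\cdot T\cdot T^{-2}=o(1)
\]
as $y\to\infty$. This proves the claim. It follows that, apart from an event of
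probability at most $2^{12y}32^{-6y}=2^{-18y}$, at least $6y$ members of $J^*$ are
regular.

\medskip
\noindent\emph{Step 3: settling the rivals.}
Reveal $v_q(w+j)$ for all $j\le k_1$ and $Z<q\le x$. Call a prime $q\in(Z,x]$
\emph{special} if it divides $a$ or one of these $w+j$, and reveal $w_q$ entirely for
each special $q$. Before any conditioning on $w$, the number of primes in $(Z,x]$
that divide some $w+j$, $j\le k_1$, is a sum of independent indicators with mean at
most $k_1\ell$. By Chernoff's bound it exceeds $3k_1\ell$ with probability at most
$e^{-k_1\ell}$. So we may assume there are at most $3k_1\ell+\Omega(a)\le4y\ell^{10}$
special primes.

Given all that has been revealed, the residues $w\bmod q$ for nonspecial $q\in(Z,x]$
are independent, and each is uniform on $q-k_1$ classes. The regular indices and their
rivals are now fixed.

Let $j$ be regular and let $a'$ be a rival of $j$. A special prime exceeds $k$, so it
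divides at most one of the numbers $b_j/a'+i$, $i\in[k]$. Since
$kV\asymp y\ell^{11}$, property (i) leaves at least $kV/20$ values of $i$ for which
$b_j/a'+i$ has no prime factor that is special or at most $Z$. Call the corresponding
offsets \emph{live}. If $a'$ is unsettled, then each of these numbers has a prime factor
up to $x$. In that case every live offset of $(j,a')$ is congruent to $-aw$ modulo some
nonspecial prime $q\in(Z,x]$.

Now choose $3y$ regular indices and one rival for each, and let $J$ be the set of all
their live offsets. By (ii), $\#J\ge3ykV/20$. Let $q\in(Z,x]$ be nonspecial. Then $q$
divides neither $a$ nor any rival, by \eqref{eq:rival}. So a class modulo $q$ contains
at most one offset from each chosen pair.

Nor can a class contain offsets from three
indices $j_1<j_2<j_3$. The first two offsets would be distinct by (ii), so $q$
would belong to $\mathcal Q$ when $j_3$ was examined, and the third offset would
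violate (iii).

Thus the set $X_q$ of members of $J$ congruent to $-aw$ modulo $q$ has at most $2$
elements, and it contains a given element with probability at most $1/(q-k_1)$. We
apply Lemma \ref{lem:delete} with $B=2$ and
\[
\delta\ge\prod_{Z<q\le x}\Big(1-\frac1{q-k_1}\Big)\gg\frac1{V\log x}.
\]
If all $3y$ chosen rivals are unsettled, then the sets $X_q$ cover $J$. This has
probability at most
\[
\exp(-\delta\,\#J/4)\le\exp(-cyk/\log x)\le\exp(-cy\ell^{22}).
\]
There are at most $2^{12y}T^{3y}=\exp(O(y\ell^2))$ ways to choose the indices and
rivals. So, apart from an event of probability at most $e^{-y}$, fewer than $3y$ regular
indices have an unsettled rival. By \eqref{eq:good}, at least $3y$ of the pairs
$(a,b_j)$ are then good.

The exceptional probabilities in the three steps add to at most
$2\exp(-y/32\ell^8)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
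Let $y$ be the largest integer with $8y(\log y)^{13}\le K$. Then
\[
\frac y{\ell^9}\sim\frac K{8(\log K)^{22}},
\]
and this exceeds $\log2n$ when $n$ is large. Let $x$ run over the powers
$1,2,4,\dots$ below $2n$. The intervals $(x/2,x]$ cover $[n]$, and the lengths $2kx$ add
to at most $8kn\le Kn$. So we may give each $x$ its own subinterval of $(m,m+Kn]$ of
length $2kx$, and apply Proposition \ref{prop:dyadic} there. The probability that some
$x$ fails is
\[
\ll\exp(-cy/\ell^8)\log n,
\]
and $y/\ell^8\asymp K/(\log K)^{21}$. This completes the proof.
\end{proof}

\begin{remark}
We have made no effort to minimize the exponent $22$. At the other end of the range,
take $K=n^\epsilon$ with $\epsilon>0$ fixed. Then the theorem says that the integers
$m$ with $f(n,m)>n^{1+\epsilon}$, which by the conjecture should not exist for large
$n$, have density at most $\exp(-n^{\epsilon+o(1)})$.
\end{remark}

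\section{Lower bounds}

\begin{theorem}\label{thm:lower}
For $n$ large, all but a proportion at most $e^{-\sqrt n}$ of the integers $m$ satisfy
\[
f(n,m)\ge\frac{cn\log n}{\log\log n}.
\]
\end{theorem}

The obstruction is that a smooth number times a small cofactor is again smooth,
and smooth numbers are scarce. It goes back to \cite{EP}, and Kominers \cite{K}
applied it to intervals starting near $n\log n$. Those starting points are very special.
What we need is a version that depends only on a residue class to a small modulus.
A dilated copy of it then turns up in almost every long interval.

\begin{lemma}\label{lem:obstruction}
Let $y$ be a large multiple of $24$. There are a $y$-smooth integer $Q$ with
$\log Q\le3y\log y$, a power $x$ of $2$ with $x<2Q$, a nonempty set $A$ of divisors of
$Q$ in $(x/2,x]$, and an integer $u$, with the following property. If
$u'\equiv u\pmod Q$, then fewer than $\#A$ integers in $(u',u'+xy/24]$ are divisible
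by a member of $A$.
\end{lemma}

\begin{proof}
Let $\alpha=1/\log y$, and give each $y$-smooth number $d$ the mass
\[
\mu(d)=d^{-\alpha}\prod_{q\le y}(1-q^{-\alpha}).
\]
This is a probability measure. Put
\[
Q=\prod_{q\le y}q^{e_q},\qquad e_q=\lfloor2(\log y)^2/\log q\rfloor.
\]
Then $\log Q\le2\pi(y)(\log y)^2\le3y\log y$. The numbers $d$ with $v_q(d)>e_q$ have
total mass $q^{-\alpha(e_q+1)}\le y^{-2}$, so the divisors of $Q$ have mass at
least $1/2$.

For $x=1,2,4,\dots$, let $A_x$ be the set of divisors of $Q$ in $(x/2,x]$, and let $B_x$
be the set of $y$-smooth numbers in $(xy/4,xy/2]$. We have
$\sum_x\mu(A_x)\ge1/2$ and $\sum_x\mu(B_x)\le1$. So there is some $x$ with $A_x$
nonempty and $\mu(B_x)\le2\mu(A_x)$. For this $x$ we have $x<2Q$ and
\[
\#B_x\le2y^\alpha\,\#A_x=2e\,\#A_x<6\,\#A_x.
\]
Take $A=A_x$ and cut $(xy/4,xy/2]$ into six equal parts. One of them, say
$(u,u+xy/24]$, holds fewer than $\#A$ members of $B_x$. If $a\in A$, then a multiple of
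$a$ in this part has cofactor less than $y$, so it lies in $B_x$. This proves the assertion
for $u'=u$. The general case follows since the members of $A$ divide $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Apply Lemma \ref{lem:obstruction} with $y$ the largest multiple of $24$ such that
$15y\log y\le\log n$. Then $y\gg\log n/\log\log n$ and $Q\le n^{1/5}$.

Let $p$ be a prime in $(n/2x,n/x]$, so that $p>Q$. Suppose that
\begin{equation}\label{eq:copy}
\lfloor m/p\rfloor\equiv u\pmod Q.
\end{equation}
The multiples of $p$ in $(m,m+pxy/24]$ are the numbers $p(\lfloor m/p\rfloor+i)$ with
$1\le i\le xy/24$. So the $\#A$ integers $pa$, $a\in A$, which lie in $[n]$, have fewer
than $\#A$ multiples among them in this interval. Hence
\[
f(n,m)>pxy/24>ny/48.
\]

Let $\rho_p$ be the least nonnegative residue of $m$ modulo $p$. Then \eqref{eq:copy}
says that $\rho_p\equiv m-pu\pmod Q$. Given $m\bmod Q$, these events are independent as
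$p$ varies, and each has probability at least $\lfloor p/Q\rfloor/p\ge1/2Q$. There are
$\gg n^{4/5}/\log n$ primes $p$. So the probability that \eqref{eq:copy} holds for none
of them is at most $\exp(-cn^{3/5}/\log n)\le e^{-\sqrt n}$.
\end{proof}

\begin{corollary}\label{cor:mean}
The bounds \eqref{eq:main} hold for $\bar f(n)$. They also hold for $f(n,m)$, apart
from a set of $m$ of density at most $n^{-c\log\log n}$.
\end{corollary}

\begin{proof}
The second assertion combines Theorem \ref{thm:lower} with Theorem \ref{thm:upper} for
$K=10\log n\,(\log\log n)^{22}$. The first follows from it, since trivially
$f(n,m)\le1+2+\dots+n\le n^2$.
\end{proof}

\section{Smooth numbers in an arbitrary interval}

Lemmas \ref{lem:small} and \ref{lem:obstruction} involve no randomness, and they fit
together to solve the worst-case problem for smooth numbers.

\begin{theorem}\label{thm:smooth}
There is a constant $C$ such that, for all $x\ge1$ and $y\ge2$, the $y$-smooth numbers
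up to $x$ can be matched into every interval of length $Cxy$. If $y$ is large and
$4y\log y\le\log x$, then there is an interval of length at least $xy/50$ into which
they cannot be matched.
\end{theorem}

In particular, the conjecture of Erd\H os and Pomerance holds for the
$n^{o(1)}$-smooth members of $[n]$.

\begin{proof}
Let $k=\lceil C_0y\rceil$, where $C_0\ge6$ is a large constant. We show that the
$y$-smooth numbers in $(x/2,x]$ can be matched into any $k\lfloor x\rfloor$ consecutive
integers. Applying this to $x,x/2,x/4,\dots$ in disjoint intervals gives the first
assertion. By periodicity we may assume that the interval consists of positive
integers.

Give a pair $(a,b)$ with $a\mid b$ the weight $1/s$, where $s=(b/a)_{(1,y]}$. Since $a$
is $y$-smooth, $s=b_{(1,y]}/a$. For fixed $b$, the values of $s$ are therefore distinct
integers in an interval $[t,2t)$. There are at most $\lceil t\rceil$ of them and each is at
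least $\lceil t\rceil$, so $b$ has total weight at most $1$.

Now fix $a$ and apply Lemma \ref{lem:small} to the cofactors of $k$ consecutive
multiples of $a$. Since $\pi(y)\le2y/\log y$, we have $\#J\ge k/2$ and
$k/\#J\le1+1/\log y$. So the mean of $\log s$ over $J$ is at most $\log y+O(1)$. By the
inequality of the arithmetic and geometric means, $a$ has total weight
$\gg k/y\ge C_0$. This is at least $1$ if $C_0$ is large enough, and Hall's theorem
applies.

For the second assertion, use Lemma \ref{lem:obstruction} with the largest multiple
$y_0$ of $24$ not exceeding $y$. It gives a set $A\subset(x_0/2,x_0]$ and an integer $u$,
where $x_0<2x^{3/4}\le x$. Let $d$ be the power of $2$ with $x/2<dx_0\le x$. The numbers
$da$, $a\in A$, are $y$-smooth and at most $x$. They have fewer than $\#A$ multiples
in $(du,du+dx_0y_0/24]$, an interval of length at least $xy/50$.
\end{proof}

\section{Counting the matchings}

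Let $M(n,m,K)$ be the number of injections $\sigma:[n]\to(m,m+Kn]$ with
$j\mid\sigma(j)$ for each $j$. By Theorem \ref{thm:lower}, this is $0$ for almost all
$m$ when $K=o(\log n/\log\log n)$. Just past the range of Theorem \ref{thm:upper}, it
is already about as large as it could be.

\begin{theorem}\label{thm:count}
Suppose that $K/(\log n\,(\log\log n)^{22})\to\infty$ as $n\to\infty$. Then for all but
a proportion $o(1)$ of the integers $m$,
\[
M(n,m,K)=((e+o(1))K)^n.
\]
\end{theorem}

\begin{proof}
Each $a\in[n]$ has at most $(K+1)n/a$ multiples in the interval. So for every $m$,
\[
M(n,m,K)\le(K+1)^nn^n/n!\le(e(K+1))^n.
\]

For the lower bound let $K_0=\lceil10\log n\,(\log\log n)^{22}\rceil$. By Theorem
\ref{thm:upper}, for almost all $m$ we may fix a matching $\sigma_0$ of $[n]$ into
$(m,m+K_0n]$. The rest of the interval has $L\sim Kn$ elements. Consider all functions
$\phi$ that send each $a\in[n]$ to one of its multiples there, injective or not. There
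are at least $(L-n)^n/n!$ of them.

Choose $m$ at random and then $\phi$ uniformly. For $a\ne a'$, the probability that
$\phi(a)=\phi(a')$ is at most
\[
\frac L{\lcm[a,a']}\cdot\frac{aa'}{(L-n)^2}\ll\frac{\gcd(a,a')}{Kn}.
\]
Let $E$ be the set of $a$ that share their value under $\phi$ with some other member of
$[n]$. Since $\sum_{a,a'\le n}\gcd(a,a')\ll n^2\log n$, the expected size of $E$ is
$O(\epsilon^2n)$, where $\epsilon=(K^{-1}\log n)^{1/2}$. By Markov's inequality, for all
but a proportion $O(\epsilon)$ of the integers $m$, at least half of the functions
$\phi$ have $\#E\le\epsilon n$.

Replacing such a $\phi$ by $\sigma_0$ on $E$ gives an injection. This injection
determines $E$ and the values of $\phi$ off $E$. So the number of functions $\phi$ that
lead to it is at most
\[
\prod_{a\in E}\frac{(K+1)n}a\le\frac{((K+1)n)^{\#E}}{(\#E)!}
\le\Big(\frac{e(K+1)}\epsilon\Big)^{\epsilon n}.
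\]
This is $e^{o(n)}$, because $\epsilon\to0$ and $\epsilon\log K\to0$. Therefore
$M(n,m,K)\ge e^{-o(n)}(L-n)^n/n!$, and the theorem follows from Stirling's formula.
\end{proof}

\end{document}
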